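# Contextual Low-Rank Bandits: the Minimax Regret Is Linear in the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual bandits whose $m\times n$ matrix of mean rewards has rank $r$ and is otherwise arbitrary. We give an algorithm with regret $\tilde O(r\sqrt{(m+n)T})$ after $T$ rounds, with no incoherence or conditioning assumption. We also prove that every algorithm has regret $\Omega(r\sqrt{nT})$ on sufficiently large instances. Hence, when $m=O(n)$, the minimax regret is linear in the rank up to logarithmic factors, and the rate $\sqrt{r(m+n)T}$ suggested by counting parameters is unattainable. The algorithm uses small batches of reference columns to learn where the errors of an estimate can lie. It is not computationally efficient.

**Keywords:** low-rank bandits, matrix completion, minimax regret, reference columns

## 1. Introduction

A recommender system must learn the tastes of its users while serving them. If the reward matrix has low rank, the cost of learning should grow with the sum of the numbers of users and items, and not with their product. Lee et al. (2023) and Jedra et al. (2024) ask whether regret $\tilde O(\sqrt{\mathrm{poly}(r)(m+n)T})$ is achievable. In this paper, we show that it is, and we determine the power of $r$.

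The difficulty is that a learner with small regret can mostly sample near-optimal pairs only. These pairs form a sparse pattern chosen by the instance. A small mean square error on the pattern does not exclude one wrong entry per row, and that entry may be the user's best item.

We write $d=m+n$, $A^\dagger$ for the transpose of $A$, and $\|v\|_A^2=v^\dagger Av$. The letter $c$ denotes absolute constants, and $\tilde O$ hides constants and powers of logarithms.

**Contributions.** In round $t$, a user $i_t\in[m]$ arrives, and the learner pulls an item $j_t\in[n]$ and observes a reward. The regret is
$$R_T=\mathbb E\sum_{t\le T}\big(\max_jM_{i_tj}-M_{i_tj_t}\big).$$

*Assumption 1.* (i) $M\in[0,1]^{m\times n}$ has rank at most $r\le\min(m,n)$. (ii) Users are i.i.d. with an unknown law $\mu$. (iii) Each pull of $(i,j)$ returns an independent sample from a fixed 1-sub-Gaussian law with mean $M_{ij}$. (iv) The learner knows $r$ and $T$.

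**Theorem 1.** *Under Assumption 1, there is an algorithm with $R_T\le c\,r\sqrt{(m+n)T}\,\log^c(dT)$.*

**Theorem 2.** *There are absolute constants $c_1,c_2>0$ such that the following holds. Let $r\ge16$, $\min(m,n)\ge r^{c_1\log\log r}$ and $T\ge n^{16}$, and let $\mu$ be uniform. Every algorithm has $R_T\ge c_2\,r\sqrt{nT}$ on some instance satisfying Assumption 1.*

In the range of Theorem 2, the bounds match up to logarithms when $m=O(n)$. That range includes instances with $\log(dT)=O(\log r\log\log r)$, so the exponent of $r$ in Theorem 1 cannot be lowered.

**Algorithm overview.** We start from two ideas in the streaming completion algorithm of Yun, Lelarge and Proutiere (2015). A small batch of *reference columns*, in which each row has few entries, already reveals the latent geometry. Also, a product of independent copies of the same data retains the signal without building up the noise.

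- We fit a rank-$r$ matrix on the current pattern, sample entries, and take as references the columns in which errors are found.
- From the references we build a *container*, a small set of entries holding most errors. This uses noisy copies of the references' latent vectors. Products of independent copies give unbiased Gram matrices and gradients.
- The latent vectors are unknown, but the copies carry very little information. We therefore guess them, and select among the resulting containers using fresh errors.
- We accept the fit outside the containers and recurse inside them.

**Additional Notations.** In a *sweep*, every user pulls one item. A procedure that needs at most $x$ pulls per row runs in $x$ sweeps; idle users pull any allowed item.

For an accuracy $g\in(0,1]$, let $L=\lceil c_0\log(d/g)\rceil$. An event is *very likely* if it fails with probability at most $(dL/g)^ce^{-L}$. We use polynomially many such events, and choose the absolute constant $c_0$ last and large. A *reading of accuracy $\eta$* is the mean of $\lceil 2L/\eta^2\rceil$ pulls of an entry. Very likely, it is within $\eta$ of the entry.

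## 2. Related Work

We first review regret bounds, then matrix completion, and finally the tools we borrow.

**Low-rank bandits.** Jain and Pal (2023) serve users in sweeps and assume incoherence. They obtain $T^{2/3}$ regret for general rank and $\sqrt T$ regret for rank one. Jedra et al. (2024) obtain $\tilde O(r^{5/4}d^{3/4}\sqrt T)$ for incoherent, well-conditioned matrices. Both methods are efficient.

Lee et al. (2023) study the *lumpable* case, where $M$ has $r$ distinct rows. They prove the upper bound $\tilde O(\sqrt{r^3dT})$ and note the lower bound $\Omega(\sqrt{rdT})$. For general rank $r$, their bound is $\tilde O(d^{1/(3r+2)}T^{(3r+1)/(3r+2)})$. Lu and Zhang (2026) address optimal regret in the lumpable case, with an analysis that relies on equality of rows. To our knowledge, Theorem 2 is the first lower bound for our model that exceeds $\sqrt{rdT}$.

**Matrix completion.** Yun et al. (2015) observe uniformly random entries and control the mean square error. Krishnamurthy and Singh (2013) sample adaptively, but may query any entry. We may query only a prescribed pattern, and we need entrywise accuracy on almost every row.

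**Borrowed tools.** Containers go back to Kleitman and Winston (1982). Our leave-one-out argument is that of Cohen et al. (2015), and our chain of Gram matrices follows Kapralov et al. (2014). Cesa-Bianchi et al. (2011) also use independent noisy copies for unbiased gradients. Guessing a low-information message is a form of channel simulation (Harsha et al., 2010). The phase lengths and the grouping of users by frequency follow Lee et al. (2023). The lower bound uses the induced matchings of Fischer et al. (2002), on a torus, and the averaging argument of Auer et al. (2002).

## 3. Extracting a Container

This section presents the building block of our algorithm.

Let $U$ be a set of entries on $s$ rows, each holding at least $k$ and fewer than $2k$ entries. Put $K=\lceil|U|/d\rceil$. Cut each column of $U$ into as few *segments* of at most $K$ entries as possible, and let $n'$ be their number. Then
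$$K\le s,\qquad sk/K\le d,\qquad n'K\le3|U|.\tag{1}$$
The last bound is trivial if $K=1$. Otherwise $K\le2|U|/d$ and $n'\le n+|U|/K$. We write $(i,\sigma)$ for the entry of segment $\sigma$ in row $i$.

A matrix of rank at most $r$ with entries in $[-x,x]$ factors as $AB^\dagger$ with $A\in[-x,x]^{m\times r}$ and $B\in[-1,1]^{n\times r}$. To see this, take a column basis of maximal volume and apply Cramer's rule.

Let $\hat M$ be a known matrix of rank at most $r$ with entries in $[-2,2]$. Put $E=(M-\hat M)/g$ and $\rho=2r$. By the above,
$$E_{i\sigma}=\langle a_i,b_\sigma\rangle,\qquad a_i,b_\sigma\in\mathbb R^\rho,\quad\|a_i\|^2\le9\rho/g^2,\quad\|b_\sigma\|^2\le\rho .$$
The *energy* of a segment is $\mathrm{en}(\sigma)=\sum_{i\in\sigma}\min(1,E_{i\sigma}^2)$. Set
$$\varepsilon=L^{-2},\quad R=\rho L^8,\quad\beta=\frac K{\rho L^{12}},\quad\tau=\frac{\rho s}\beta,\quad q=\rho^2L^{15}.$$
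Let $\Theta=\{1,\frac12,\dots,\theta_0\}$, where $\theta_0$ is the largest power of $\frac12$ not exceeding $\rho/q$. *References* are independent samples from a law $\nu$ supported on segments of energy at most $\beta$.

We maintain a container $C\subseteq U$ and a positive definite matrix $Q_\sigma$ for each segment. We use three terms:

- An entry is *open* if it is not in $C$.
- A segment is *alive* if $b_\sigma^\dagger Q_\sigma^{-1}b_\sigma\le1$.
- An entry is *active* if it is open and its segment is alive.

Our goal is $\|a_i\|_{Q_\sigma}\le1$ on all open entries. By Cauchy–Schwarz, this gives $|E_{i\sigma}|\le1$ on active entries.

For now we use an *oracle*. It tells whether a reference is alive. If so, it supplies *$\theta$-copies*, which are independent samples of $\mathcal N(b_\sigma,\theta Q_\sigma)$.

**Algorithm 1: Probe$(A)$**, for positive semidefinite matrices $A_i$.

1. For each $\sigma$, place its entries in $K$ slots and repeat the following $R$ times. Pick a uniform slot. If it holds an open entry $(i,\sigma)$, draw $u\sim\mathcal N(0,A_i)$ and add $uu^\dagger$ to $Q_\sigma^{-1}$.
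2. Move to $C$ every open entry with $\mathrm{tr}(Q_\sigma A_i)>\varepsilon$.

**Levels.** Suppose matrices $P_i$ are given. For each $\sigma$ and $\theta\in\Theta$, fix one *test copy* $b_\sigma^\theta\sim\mathcal N(b_\sigma,\theta Q_\sigma)$, using the value of $Q_\sigma$ at this moment. The *level* $\theta(i,\sigma)$ is the largest $\theta$ with $\|b^\theta_\sigma\|_{P_i}^2\ge\theta$, or $\theta_0$ if there is none. Deciding whether the level equals $\theta$ requires only the test copies with parameter at least $\theta$. Each test copy is requested at most once, when first needed.

**Batches.** A *batch* consists of $n_\theta=\lceil\tau\theta L^2\rceil$ fresh references for each $\theta\in\Theta$. For a quantity $\psi$ attached to a reference, put
$$[\psi]_i=\sum_{\theta\in\Theta}\frac\tau{n_\theta}\sum_{\sigma\text{ drawn for }\theta}\mathbf 1\{(i,\sigma)\text{ active},\ \theta(i,\sigma)=\theta\}\,\psi .$$
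Within such a sum, $\tilde b$ and $\tilde b'$ are two fresh $\theta$-copies of $b_\sigma$. The variable $y$ is an unbiased estimate of $E_{i\sigma}$ from $\lceil1/(\theta g^2)\rceil$ fresh pulls, so its noise is sub-Gaussian with variance proxy $\theta$.

**Algorithm 2: Container.**

1. Set $Q_\sigma=2\rho I$. Draw $\lceil\tau\rceil$ references. Let $C$ consist of the entries of all rows that meet more than $q/2$ of them. These rows are ignored from now on.
2. For $D=2^L,2^{L-1},\dots,2$:
   - Set $\Sigma_i^0=\tau\rho I$ and $\hat a_i^0=0$. Write $P_i^e=(\Sigma_i^e)^{-1}$.
   - For $e=0,\dots,L-1$, with $P_i=P_i^e$ and a fresh batch for each bracket:
     - (a) Run Probe$(P)$, then define the levels.
     - (b) For $u=0,\dots,L-1$, compute $\hat N_i=[\theta Q_\sigma]_i$. Let $\Pi_i$ project onto the eigenvectors of $I+P_i^{1/2}\hat N_iP_i^{1/2}$ with eigenvalue above $e^{(3u+1)/(5L)}$. Run Probe$(A)$ with $A_i=\frac\rho{\mathrm{rank}\,\Pi_i}P_i^{1/2}\Pi_iP_i^{1/2}$, or $A_i=0$ if $\Pi_i=0$.
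     - (c) Set $\hat F_i=[\frac12(\tilde b\tilde b'^\dagger+\tilde b'\tilde b^\dagger)]_i$ and $\Sigma_i^{e+1}=\frac12(\Sigma_i^e+\hat F_i)$.
     - (d) Set $G_i=[\tilde b\,(y-\langle\hat a_i^e,\tilde b'\rangle)]_i$ and $\hat a_i^{e+1}=\hat a_i^e+\frac12P_i^{e+1}G_i$.
   - Run Probe$(P^L)$, then Probe$(A)$ with $A_i=\hat a_i^L(\hat a_i^L)^\dagger/D^2$.
3. Output $C$. If some $\Sigma_i^e$ is not positive definite, output $\emptyset$ instead.

Line (b) keeps the noise of the copies below $\Sigma_i^e$ in every direction. As a result, the error of $\hat a_i$ is small in each *fixed* direction. A worst-case bound over directions would cost an extra factor $r$ in samples.

**Theorem 3.** *With probability $1-O(1/L)$, we have $|C|\le|U|/L^2$, and the segments that contain an open entry with $|E_{i\sigma}|>1$ have $\nu$-mass at most $1/20$.*

To remove the oracle, define a *blind run*. It replaces each yes/no answer by a fair coin, and each $\theta$-copy by a sample of $\mathcal N(0,\theta Q_\sigma)$.

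**Lemma 4.** *Let $B=\lceil20\tau L^6\rceil$. Algorithm 2 uses at most $B$ references. Draw them once, make all measurements $y$ once, and perform $\lceil e^{2B+5}\rceil$ independent blind runs on these data. With probability at least $0.99$, one of the outputs satisfies the conclusion of Theorem 3.*

**Required sweeps.** Very likely, each retained row meets a reference with probability at most $q/\tau$. Its measurements then cost $\tilde O(q/g^2)=\tilde O(r^2/g^2)$ pulls.

## 4. Matrix Completion on an Arbitrary Pattern

We now describe the procedure Shrink. Its input is a pattern $U$ as in Section 3 and a number $f_0$ with $1\le f_0<s$. It returns a subset $U'\subseteq U$ and estimates on $U\setminus U'$. All proofs are in the Appendix.

### 4.1 Step 1: Fitting a low-rank matrix

Let $\mathcal F$ be the set of products $AB^\dagger$ with entries in $[-2,2]$, where $A$ and $B$ have $r$ columns and entries in $2^{-L}\mathbb Z\cap[-1,1]$. Draw $N_1=\lceil32rd\rho L^{14}/g^2\rceil$ independent uniform entries of $U$ and pull each once. Let $\hat M$ be the least squares fit in $\mathcal F$.

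### 4.2 Step 2: Testing the segments

Select each entry of $U$ independently with probability $p=\min(1,L^2/\beta)$. Take a reading of accuracy $g\sqrt{\beta/K}/L$ of each selected entry, and let $\hat E$ be the resulting estimate of $E$. Reject a segment if $\min(1,\hat E^2)$ sums to more than $p\beta/8$ over its selected entries. Initialize $U'$ as the union of the rejected segments.

### 4.3 Step 3: Covering the errors

Attach to each entry one fresh reading of accuracy $g$, taken when first needed. Let $Z$ be the set of entries whose reading differs from $\hat M$ by more than $2g$. Repeat the following stage $L$ times.

1. Draw $\lceil4004B|U|/f_0\rceil$ independent uniform entries of $U$. Draws in $Z\setminus U'$ are *hits*. If there are fewer than $1001B$ hits, end the stage.
2. Use the segments of the first $B$ hits as the references of Lemma 4.
3. Among the resulting containers of size at most $|U|/L^2$, if any, choose the one that holds the most of the next $1000B$ hits. Add it to $U'$.

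Finally, output $\hat M$ on $U\setminus U'$.

**Proposition 5.** *Shrink uses $\tilde O(r^2d/(f_0g^2))$ sweeps, and $\mathbb E|U'|\le|U|/16$. The expected number of entries of $U\setminus U'$ with error above $3g$ is at most $2f_0$.*

### 4.4 Required sweeps and regret

Iterating Shrink gives the following result.

**Theorem 6.** *Let $\Omega\subseteq[m]\times[n]$ be any pattern with no empty row, and let $g\in(0,1]$ and $0<f\le m$. There is a procedure that pulls only entries of $\Omega$, uses $\tilde O(r^2d/(fg^2))$ sweeps, and estimates $M$ on $\Omega$. The expected number of rows containing an error larger than $g$ is at most $f$.*

For a horizon of $H$ sweeps, our bandit algorithm sets $\alpha=r\sqrt{d/(mH)}$ and $\Omega_0=[m]\times[n]$. In phase $\ell=0,1,\dots$, as long as $g_\ell=2^{-\ell}\ge\alpha$, it applies Theorem 6 to $\Omega_\ell$ with $g=g_\ell$ and $f=m\alpha/g_\ell$. The pattern $\Omega_{\ell+1}$ keeps, in each row, the items whose estimate is within $2g_\ell$ of the largest. After the last phase, each user pulls any remaining item.

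## 5. The Hard Instances

Let $h=\lfloor(r-1)/4\rfloor$, $w=2\lceil4\ln h+1\rceil$ and $X=\mathbb Z_{2w}^{8w}$. Then $n_0=|X|\le r^{c\log\log r}$.

Choose $z_1,\dots,z_h\in\{0,1\}^{8w}$ of weight $w$ with pairwise inner products at most $w/2$. Such vectors exist. Place a single 1 at random in each of $w$ groups of eight coordinates; a given pair then fails with probability at most $e^{-w/4}<h^{-2}$.

Put $S_a=\{x\in X:\langle z_a,x\rangle\bmod2w\in[0,w/2)\}$ and $S_a'=S_a+z_a$. Then $|S_a|=n_0/4$, and
$$(x,x+z_{a'})\in S_a\times S_a'\quad\text{only if }a'=a.\tag{2}$$
Indeed, if $x\in S_a$ and $a'\ne a$, the residue of $\langle z_a,x+z_{a'}\rangle$ lies in $[0,w)$. On $S_a'$ it lies in $[w,3w/2)$.

Divide the users as evenly as possible into $m_0=hn_0$ *types* $(x,\iota)\in X\times[h]$. Label the items by $(y,\jmath)\in X\times[\ell]$, where $\ell=\lfloor n/n_0\rfloor$. Leftover items have mean zero.

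For each $a$ and $x\in S_a$, the *block* $(a,x)$ consists of the $h\ell$ pairs $((x,\iota),(x+z_a,\jmath))$. Each block is either empty or has one *hidden pair*. Let $u_a$ and $v_a$ be the indicators of the types and the items of the hidden pairs in the blocks $(a,\cdot)$.

Fix a bijection $\phi:X\to\{0,1/n_0,\dots,1-1/n_0\}$. Rewards are Gaussian with variance one and means
$$M=\tfrac12+\Delta\sum_au_av_a^\dagger-\Gamma,\qquad\Gamma_{(x,\iota),(y,\jmath)}=\frac1{2h}\sum_a\mathbf 1_{S_a}(x)\mathbf 1_{S_a'}(y)\big(\phi(x+z_a)-\phi(y)\big)^2,$$
where $\Delta^2=m_0h\ell/(10^4T)$. The rank is at most $1+h+3h\le r$.

The penalty $\Gamma$ makes it too expensive to exploit the product form of $u_av_a^\dagger$. The learner must therefore search about $h^2n$ pairs individually.

## 6. Conclusion

We showed that contextual low-rank bandits admit regret $\tilde O(r\sqrt{(m+n)T})$, and that the linear dependence on $r$ is necessary. Two questions remain open. Our algorithm takes exponential time, and we do not know whether an efficient one achieves the same regret. When $m\gg n$, a factor of up to $\sqrt r$ separates Theorem 1 from the lower bounds.

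## Appendix A

We use four standard bounds, each of which is very likely to hold. In the first three, the $X_t$ are independent.

- **(B1)** (Tropp, 2012, Theorem 6.1.) Let $X_t$ be symmetric $\rho\times\rho$ matrices with $\|X_t\|\le x$ and $\|\sum\mathbb EX_t^2\|\le v$. Then $\|\sum(X_t-\mathbb EX_t)\|\le c(\sqrt{vL}+xL)$.
- **(B2)** (Boucheron et al., 2013, Theorem 2.10.) The same conclusion holds for real $X_t$ with $\sum\mathbb E|X_t|^p\le p!\,vx^{p-2}$ for all integers $p\ge2$.
- **(B3)** If $X_t\in[0,x]$, then $\sum X_t\le2\sum\mathbb EX_t+xL$.
- **(B4)** If $\xi\sim\mathcal N(0,Q)$ and $A\succeq0$, then $\|\xi\|_A^2\le5L\,\mathrm{tr}(QA)$.

The total failure probability of all very likely events is at most $e^{-L/2}$. The slack in the constants below absorbs it.

### A.1 Proof of Theorem 3

Write $\sum_\sigma^*$ for a sum over the segments $\sigma$ such that $(i,\sigma)$ is currently active. Define
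$$F_i=\tau\sum\nolimits_\sigma^*\nu_\sigma b_\sigma b_\sigma^\dagger,\qquad N_i=\tau\sum\nolimits_\sigma^*\nu_\sigma\theta(i,\sigma)Q_\sigma .$$
Probe only decreases $Q_\sigma$ and shrinks the active set. So $F_i$ is nonincreasing, and so is $N_i$ while the levels are fixed. By Chernoff's bound, every retained row very likely has $\tau\sum_{\sigma\ni i}\nu_\sigma\le q$.

We prove two invariants.

- **(I)** At the start of round $D$, every open entry has $\|a_i\|_{Q_\sigma}\le D$.
- **(II)** For each $e$, we have $\Sigma_i^e\succ0$, and $F_i\preceq3\Sigma_i^e$ from the time $\Sigma_i^e$ is defined.

Invariant (I) holds for $D=2^L$, and (II) holds for $e=0$, by the bounds on $\|a_i\|$ and $\|b_\sigma\|$. We drop the index $i$ where possible.

After line (a), every open entry has $\mathrm{tr}(Q_\sigma P)\le\varepsilon$. Every active entry therefore has $x:=\|b_\sigma\|_P^2\le\varepsilon$. By (B4), all test copies satisfy $\|b^\theta_\sigma-b_\sigma\|_P\le\sqrt\theta/2$ on these entries. Examining the tests at $\theta(i,\sigma)$ and $2\theta(i,\sigma)$ gives
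$$x\le5\theta(i,\sigma),\qquad\theta(i,\sigma)\le4x+\theta_0 .\tag{3}$$
By (II), it follows that
$$\tau\sum\nolimits_\sigma^*\nu_\sigma\theta(i,\sigma)\le4\,\mathrm{tr}(PF)+q\theta_0\le13\rho .\tag{4}$$
We also use $\tau/n_\theta\le1/(\theta L^2)$ throughout.

**Lemma 7.** *After line (b), very likely $N\preceq\Sigma^e$.*

*Proof.* Let $Y=I+P^{1/2}NP^{1/2}$, define $\hat Y$ likewise from $\hat N$, and put $\eta=1/(5L)$. We have $\mathbb E\hat N=N$. Each term of $P^{1/2}\hat NP^{1/2}$ is positive semidefinite with norm at most $L^{-4}$. Applying (B1) after conjugation by $Y^{-1/2}$ gives $e^{-\eta}Y\preceq\hat Y\preceq e^\eta Y$.

Let $p_u$ be the number of eigenvalues of $Y$ above $t_u=e^{3\eta u}$ before iteration $u$. Let $V$ be the range of $\Pi$. Then $\dim V\le p_u$, and the quadratic form of $Y$ is at most $e^{2\eta}t_u$ on $V^\perp$.

After the probe, $\mathrm{tr}(Q_\sigma A)\le\varepsilon$ on open entries. With (4), the new $Y$ satisfies $\mathrm{tr}(\Pi(Y-I))\le13\varepsilon\dim V$. So the form of $Y-I$ is at most $26\varepsilon$ on a subspace $V'\subseteq V$ of codimension at most $\frac12\dim V$.

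Since $Y-I\succeq0$, Cauchy–Schwarz bounds the form of $Y$ on $V'\oplus V^\perp$ by $e^{2\eta}t_u+26\varepsilon\le t_{u+1}$. Hence $p_{u+1}\le p_u/2$. Thus $p_L=0$ and $Y\preceq e^{3/5}I\preceq2I$. ∎

Let $F^e$ denote the value of $F$ during lines (c) and (d).

**Lemma 8.** *Very likely, $-\frac1{100}\Sigma^e\preceq\hat F-F^e\preceq\frac1{100}\Sigma^e$.*

*Proof.* Write each copy as $b_\sigma+\sqrt\theta\,\xi$, and replace $\xi$ by $\xi\mathbf 1\{\|\xi\|_P\le1\}$. By (B4), this very likely changes nothing. The new noise is centered with covariance at most $Q_\sigma$. The two copies are independent, so $\mathbb E\hat F=F^e$.

By (3), the vectors $v=P^{1/2}\tilde b$ and $v'=P^{1/2}\tilde b'$ have squared norm at most $16\theta$. So a term $X$ of $P^{1/2}\hat FP^{1/2}$ satisfies
$$\|X\|\le16L^{-2},\qquad X^2\preceq8L^{-2}\frac\tau{n_\theta}(vv^\dagger+v'v'^\dagger).$$
Summing gives $\sum\mathbb EX^2\preceq16L^{-2}P^{1/2}(F^e+N)P^{1/2}\preceq64L^{-2}I$. We conclude by (B1). ∎

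Lemma 8 gives $2\Sigma^{e+1}\succeq0.99\,\Sigma^e+F^e$, which proves (II).

Now condition on the past rounds and on the *design* of round $D$. The design is all its randomness except the batches of line (d) and the last probe. It does not depend on those batches. Put
$$\delta^e=a-\hat a^e,\qquad\Delta_*=3\rho\sqrt\tau/g\ \ge\ \|a\|_{\Sigma^0},\qquad\Delta_e=\max\big(D,\,2\Delta_*(4/5)^e\big).$$
Since $c_0$ is large, $\Delta_L=D$.

**Lemma 9.** *For every $e\le L$ and every vector $v$ determined by the design, very likely $|\langle\delta^e,v\rangle|\le\Delta_e\|v\|_{P^e}$.*

*Proof.* We use induction on $e$. Besides $v$, we track the vectors $b_\sigma$ and the columns of the matrices $Q_\sigma^{1/2}$ in force at each line (d). These are polynomially many vectors, all determined by the design.

*Noise.* Suppose the claim holds at step $e$ for the tracked vectors. For an active entry of level $\theta$, (3) and (I) give
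$$|\langle\delta^e,b_\sigma\rangle|\le\Delta_e\sqrt{5\theta},\qquad\|\hat a^e\|_{Q_\sigma}\le D+\Delta_e\sqrt{\mathrm{tr}(Q_\sigma P^e)}\le2\Delta_e .$$
Given $\sigma$, the residual $y-\langle\hat a^e,\tilde b'\rangle$ thus has mean $\langle\delta^e,b_\sigma\rangle$ and $L^p$ norm at most $c\Delta_e\sqrt{p\theta}$. It is independent of $\tilde b$. So $W^e=G-F^e\delta^e$ is centered given the past.

Fix a vector $w$. The variable $\langle w,\tilde b\rangle$ has $L^p$ norm at most $c\sqrt p\,\varsigma$, where
$$\varsigma^2=\langle w,b_\sigma\rangle^2+\theta\|w\|_{Q_\sigma}^2\le6\theta\|w\|_{\Sigma^e}^2 .$$
Moreover, $\tau\sum_\sigma^*\nu_\sigma\varsigma^2=w^\dagger(F^e+N)w\le4\|w\|^2_{\Sigma^e}$. Hence (B2) applies to the terms of $\langle G,w\rangle$, with scale $c\Delta_e\|w\|_{\Sigma^e}/L^2$ and variance parameter $c\Delta_e^2\|w\|^2_{\Sigma^e}/L^2$. Very likely,
$$|\langle W^e,w\rangle|\le\Delta_e\|w\|_{\Sigma^e}/100.\tag{5}$$

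*Contraction.* Put $\Sigma'=2\Sigma^{e+1}-F^e=\Sigma^e+\hat F-F^e$ and $w=\frac12P^{e+1}v$. Line (d) gives
$$\langle\delta^{e+1},v\rangle=\langle\delta^e,\Sigma'w\rangle-\langle W^e,w\rangle .$$
We have $0.99\,\Sigma^e\preceq\Sigma'\preceq1.01\,\Sigma^e$ and $\Sigma'\preceq2\Sigma^{e+1}$. Therefore
$$\|\Sigma'w\|^2_{P^e}\le1.01\|w\|^2_{\Sigma'}\le0.505\|v\|^2_{P^{e+1}},\qquad\|w\|_{\Sigma^e}\le\|v\|_{P^{e+1}} .$$

The vectors produced by unrolling this recursion are determined by the design, so (5) applies to them. We obtain
$$|\langle\delta^e,v\rangle|\le\Big((3/4)^e\Delta_*+\frac1{100}\sum_{u<e}(3/4)^{e-1-u}\Delta_u\Big)\|v\|_{P^e}.$$
Since $\Delta_u\le(5/4)^{e-u}\Delta_e$, the bracket is at most $(\frac12+\frac15)\Delta_e$. ∎

**Proof of Theorem 3.** Apply Lemma 9 to the columns of $Q_\sigma^{1/2}$ just after Probe$(P^L)$. It gives $\|\delta^L\|^2_{Q_\sigma}\le\varepsilon D^2$ on open entries, and this persists when $Q_\sigma$ decreases. The last probe ensures $\|\hat a^L\|_{Q_\sigma}^2\le\varepsilon D^2$. So $\|a\|_{Q_\sigma}\le2\sqrt\varepsilon D\le D/2$, which proves (I).

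At the end, all active entries therefore have $|E_{i\sigma}|\le1$. It remains to bound $|C|$ and the $\nu$-mass of dead segments. There are at most $2L^3$ calls to Probe.

*Size.* Fix a call and a segment, and let $Q$ be the updated matrix. Let $u$ be one more independent probe vector, equal to zero if its slot holds no open entry. Put $t=u^\dagger Qu$. Then $t/(1+t)=u^\dagger(Q^{-1}+uu^\dagger)^{-1}u$.

The $R+1$ analogous quantities are exchangeable and sum to at most $\rho$. Hence $\mathbb E\min(1,t)\le2\rho/R$.

If the chosen row has $\mathrm{tr}(QA_i)>\varepsilon$, the Paley–Zygmund inequality gives $t\ge\varepsilon/2$ with probability at least $1/12$. So the call closes at most $48\rho K/(\varepsilon R)$ entries of the segment in expectation.

By (1), all calls together close at most $288|U|/L^3$ entries in expectation. Line 1 closes at most $4\tau K/q=4s/L^3$ rows, hence at most $8|U|/L^3$ entries.

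*Dead segments.* Initially $b_\sigma^\dagger Q_\sigma^{-1}b_\sigma\le1/2$. For a segment to die, the values $\min(1,\langle u,b_\sigma\rangle^2)$ must sum to more than $1/2$ over the calls that it enters alive. By Jensen's inequality, one call contributes, in expectation and on average over $\nu$, at most
$$\frac RK\sum_i\sum\nolimits_\sigma^*\nu_\sigma\min(1,\|b_\sigma\|^2_{A_i}).$$

Every call except the last of a round has $\mathrm{tr}(A_i\Sigma_i^e)\le\rho$. By (II), the double sum is then at most $3\rho s/\tau=3\beta$. For the last call, Lemma 9 gives $\|b_\sigma\|_{A_i}^2\le2E_{i\sigma}^2+2\|b_\sigma\|_{P_i^L}^2$. The double sum is then at most $2\beta+6\beta$.

The expected dead mass is thus at most $2\cdot2L^3\cdot8\beta R/K=32/L$. Markov's inequality, applied to the size and to the dead mass, concludes the proof. ∎

### A.2 Proof of Lemma 4

Fix the references and the measurements. We bound the Kullback–Leibler divergence from the true run to the blind run by the chain rule.

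A yes/no answer costs $\ln2$. Copies are requested only for alive segments, so a $\theta$-copy costs $b_\sigma^\dagger Q_\sigma^{-1}b_\sigma/(2\theta)\le1/(2\theta)$. This also holds for test copies, which use an earlier and larger $Q_\sigma$.

A reference drawn for $\theta$ needs one yes/no answer, the test copies with parameter at least $\theta$, and at most two fresh copies. It therefore costs at most $3/\theta$. A batch costs at most $3|\Theta|\tau L^2+6/\theta_0\le9\tau L^3$. There are at most $2L^3$ batches, so both the divergence and the number of references are at most $B$.

By Theorem 3, with probability $1-O(1/L)$ over the data, the true run succeeds with conditional probability at least $1/2$. Let $\pi$ be the success probability of a blind run on such data. Data processing gives $B\ge\frac12\ln(1/\pi)-\ln2$, so $\pi\ge e^{-2B-2}$. All blind runs then fail with probability at most $\exp(-e^3)$. ∎

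### A.3 Proof of Proposition 5

*Step 1.* We have $\ln|\mathcal F|\le rdL$. By rounding the factors of $M$, some $M^\circ\in\mathcal F$ is entrywise within $r2^{-L}$ of $M$.

For $M'\in\mathcal F$, let $\lambda(M')$ be the mean of $(M'-M)^2$ over $U$. Let $X(M')$ be the empirical square loss of $M'$ minus that of $M$.

An entry with error $x$ and noise $\xi$ contributes $x^2-2x\xi$ to $X(M')$. Since $|x|\le3$,
$$\mathbb Ee^{-(x^2-2x\xi)/4}\le e^{-x^2/8}\le1-x^2/16 .$$
Thus $\mathbb E\exp(N_1\lambda(M')/16-X(M')/4)\le1$. We sum over $\mathcal F$, apply Jensen's inequality, and use $X(\hat M)\le X(M^\circ)$. This gives
$$\mathbb E\lambda(\hat M)\le16rdL/N_1+4r^24^{-L}\le g^2\beta/(KL).$$
Hence $\mathbb E\sum_\sigma\mathrm{en}(\sigma)\le|U|\beta/(KL)$.

*Step 2.* Imagine that all the readings are drawn in advance, and put $\widehat{\mathrm{en}}(\sigma)=\sum_{i\in\sigma}\min(1,\hat E_{i\sigma}^2)$. Very likely, each of $\mathrm{en}$ and $\widehat{\mathrm{en}}$ is at most twice the other plus $2\beta/L^2$.

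By Chernoff's bound, a segment with $\widehat{\mathrm{en}}>\beta/4$ is very likely rejected. So accepted segments have energy at most $\beta$.

By Markov's inequality, $\sigma$ is rejected with probability at most $16\,\mathrm{en}(\sigma)/\beta+16/L^2$. By (1), the rejected segments hold at most $17|U|/L$ entries in expectation. Step 3 adds at most $|U|/L$ entries. So $\mathbb E|U'|\le|U|/16$.

*Step 3.* Imagine these readings drawn in advance too, so that $Z$ is fixed. Very likely, entries of $Z$ have $|E|>1$, and all other entries have error at most $3g$.

Consider a stage with $z=|Z\setminus U'|\ge f_0$. By Chebyshev's inequality, there are enough hits with probability at least $0.99$. The hits are i.i.d. and uniform on $Z\setminus U'$. Their segments are accepted ones, so their law is an admissible $\nu$.

By Lemma 4, with probability at least $0.99$, some container of the allowed size holds $19/20$ of $Z\setminus U'$. By Hoeffding's inequality and a union bound, the $1000B$ further hits estimate the coverage of every listed container within $1/10$, with probability at least $0.99$. The chosen container then covers at least $3/4$.

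For any value of $z$, the new value $z'$ therefore satisfies $\mathbb Ez'\le z/2+f_0/2$. After $L$ stages, $\mathbb E|Z\setminus U'|\le f_0+2^{-L}|U|$. Allowing for failures, this gives the bound $2f_0$.

*Sweeps.* A uniform entry of $U$ falls in a given row with probability at most $2/s$. By (B3) and (1), the number of pulls in each row is very likely bounded as follows.

- Step 1 uses $\tilde O(r^2d/(sg^2))$.
- Step 2 uses $\tilde O((kp+1)\,r/g^2)=\tilde O(r^2d/(sg^2))$.
- The hits use $\tilde O((Bk/f_0+1)/g^2)=\tilde O(r^2d/(f_0g^2))$.
- The references use $\tilde O(r^2/g^2)$.

All four are $\tilde O(r^2d/(f_0g^2))$, because $f_0<s\le d$. We stop the procedure if it exceeds this budget, and count this as a failure. ∎

### A.4 Proof of Theorem 6

It suffices to obtain error $3g$. Put $f_0=f/(5L^2)$.

If $f_0<1$, pull every entry of $\Omega$ exactly $\lceil2\ln(2mn/f)/g^2\rceil$ times. Each entry is then wrong with probability at most $f/(mn)$. Since $f\ln(2mn/f)=\tilde O(1)$, the budget is met.

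Otherwise, all entries of $\Omega$ start unresolved. Take the powers of two $k\le n$ in decreasing order. For each $k$, repeat the following $L$ times.

1. Let $U$ be the set of unresolved entries in the rows that have at least $k$ of them. These rows have fewer than $2k$.
2. If there are $s>f_0$ such rows, run Shrink and resolve $U\setminus U'$.

After the $L$ repetitions, resolve arbitrarily the rows that still have at least $k$ unresolved entries.

A call leaves at most $|U|/(16k)\le s/8$ such rows in expectation. So at most $f_0+8^{-L}m\le2f_0$ rows are resolved arbitrarily for each $k$, in expectation. There are at most $L$ values of $k$ and at most $L^2$ calls. The expected number of wrong rows is at most $2f_0L^2+2f_0L\le f$. ∎

### A.5 Proof of Theorem 1

*Sweeps.* If $\alpha>1$, the regret is at most $mH\le r\sqrt{dmH}$. Otherwise, phase $\ell$ lasts $\tilde O(H\alpha/g_\ell)$ sweeps.

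Suppose a row is estimated within $g_{\ell'}$ in every phase $\ell'<\ell$. Then it retains a best item, and all its items in $\Omega_\ell$ have gap at most $8g_\ell$.

Let $\lambda_i=8g_\ell$ if $\ell$ is the first phase in which row $i$ is wrong, and let $\lambda_i=0$ if there is no such phase. In any phase $\ell$, a pull by user $i$ costs at most $8g_\ell+\lambda_i$. After the last phase, it costs at most $8\alpha+\lambda_i$.

Each phase contributes at most $8g_\ell\cdot m\alpha/g_\ell=8m\alpha$ to $\mathbb E\sum_i\lambda_i$. There are logarithmically many phases. The regret over $H$ sweeps is therefore
$$\tilde O(mH\alpha)=\tilde O(r\sqrt{d\,mH}).\tag{6}$$
The same bound holds on any subset of the users, with $m$ replaced by its size.

*Random users.* We may assume $T\ge m$. Put $p_0=1/\sqrt{mT}$, and spend $\lceil c\sqrt{mT}\ln(mT)\rceil$ rounds estimating $\mu$. With probability at least $1-1/T$, the empirical law satisfies $|\hat\mu_i-\mu_i|\le\max(\mu_i,p_0)/4$ for all $i$.

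Users with $\hat\mu_i<2p_0$ then have $\mu_i\le4p_0$, and together they cost at most $4\sqrt{mT}$. Split the others into $O(\log T)$ groups on which $\hat\mu_i\in[p,2p)$. Such a group has $m'\le1/p$ users, each with $\mu_i\in[p/2,3p]$.

For each group, run the sweep algorithm with $H=\lceil6pT+2\ln T\rceil+1$. A sweep lasts until all users of the group have appeared. A user pulls its assigned item at every visit, and only its first reward is used.

More than $H$ sweeps begin with probability at most $T^{-2}$, since each completed sweep needs a visit by one fixed user. A sweep lasts at most $2(1+\ln m)/p$ rounds in expectation. By Wald's identity, each user makes at most $6(1+\ln m)$ visits per sweep in expectation, independently of the assigned items.

Since $m'H=\tilde O(T)$, the bound (6) gives regret $\tilde O(r\sqrt{dT})$ for each group. ∎

### A.6 Proof of Theorem 2

We use the instances of Section 5. For large $c_1$, we have $\ell\ge6400$ and $m\ge m_0$. Each type then has probability at least $1/(2m_0)$.

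Call a pair *costly* if $\Gamma>0$ on it. In that case $\Gamma\ge\gamma=1/(2hn_0^2)$. Since $T\ge n^{16}$ and $h\le n_0\le n$, we have $h\Delta\le\gamma/2$. Hence all means lie in $[0,1]$, and costly pairs have mean at most $\frac12-\frac\gamma2$.

Consider a pair that is not costly and has $u_av_a^\dagger=1$. Then $y=x+z_a$, so it is the hidden pair of block $(a,x)$. By (2), no pair of the form $(x,x+z_a)$ is costly. Apart from leftover items, the non-costly pairs therefore have mean $\frac12+\Delta$ if hidden and $\frac12$ otherwise. Every user has such a pair.

Suppose the regret is at most $h\sqrt{nT}$ on all these instances, since otherwise we are done. The expected number of costly pulls is then at most $2h\sqrt{nT}/\gamma$.

Choose the blocks independently. Each is empty with probability $1/2$, and otherwise has a uniform hidden pair. Fix a block, a pair $\pi$ in it, and the contents of all other blocks. Let $\mathbb P_\emptyset$ and $\mathbb P_\pi$ be the laws of the interaction when this block is empty and when it hides $\pi$. Let $N_\pi$ count the pulls of $\pi$.

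The two instances differ only at $\pi$ and at costly pairs, and by at most $\Delta$. So
$$\mathrm{KL}(\mathbb P_\emptyset\|\mathbb P_\pi)\le\frac{\Delta^2}2\Big(\mathbb E_\emptyset N_\pi+\frac{2h\sqrt{nT}}\gamma\Big).$$

There are $m_0/4$ disjoint blocks, each empty with probability $1/2$. Averaging over the block, $\pi$ and the other contents, $\mathbb E_\emptyset N_\pi$ is thus at most $8T/(m_0h\ell)$ on average. Also, $\Delta^2h\sqrt{nT}/\gamma\le2\cdot10^{-4}$, because $T\ge n^{16}$.

The average divergence is therefore at most $6\cdot10^{-4}$. By Pinsker's and Jensen's inequalities, the average total variation distance is at most $0.02$.

We now combine three facts.

- By Markov's inequality, the average of $\mathbb P_\emptyset(N_\pi>T/(8m_0))$ is at most $64/(h\ell)\le0.01$.
- The type of $\pi$ makes at least $T/(4m_0)$ visits with probability at least $0.99$.
- With probability at least $1/2$, this type has no hidden pair in another block. Indeed, it meets fewer than $h$ other blocks, and each selects it with probability $1/(2h)$.

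So, with average $\mathbb P_\pi$-probability at least $0.46$, the pair $\pi$ is the only hidden pair of its type, and this type pulls other items at least $T/(8m_0)$ times. Each such pull costs at least $\Delta$. Different blocks charge different types in this way.

The average regret is therefore at least
$$\frac{m_0}4\cdot\frac12\cdot0.46\cdot\frac{\Delta T}{8m_0}\ \ge\ \frac{\Delta T}{140}\ =\ \frac{h\sqrt{n_0\ell T}}{14000}\ \ge\ c_2\,r\sqrt{nT}.\qquad∎$$
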